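\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathsf U}
\newcommand{\V}{\mathsf V}
\newcommand{\B}{\mathsf B}
\newcommand{\T}{\mathsf T}
\newcommand{\bb}{\mathsf b}
\newcommand{\PP}{\mathcal P}
\newcommand{\m}{\mathbf m}
\newcommand{\n}{\mathbf n}
\newcommand{\lad}{\mathbf l}
\newcommand{\cc}{\mathbf c}
\newcommand{\per}{\mathbf p}
\newcommand{\ntl}{\mathrm n\widehat{\mathrm{TL}}{}_N}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
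\newtheorem{ex}[thm]{Example}
\newtheorem*{thmnn}{Theorem}

\begin{document}

\title{The canonical basis and the center of\\ nilTemperley-Lieb algebras of higher level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every symmetrizable Kac-Moody algebra and any bounds $\ell_i$, we prove that the two-sided ideal of $U_v^-$ generated by the divided powers $f_i^{(n)}$ with $n>\ell_i$ is spanned by a subset of Lusztig's canonical basis. For $\widehat{\mathfrak{sl}}_N$ and $\ell_i=1$, the quotient is the affine nilTemperley-Lieb algebra. For $\widehat{\mathfrak{sl}}_N$ and any level $\ell_i=\ell$, we construct a monomial basis of the quotient and show that it acts faithfully on $\ell$-tuples of fermionic particle configurations, over every commutative ring. We determine its center over $\CC$ at $v=1$. As an application, we compute the longest run of equal residues in the character of every simple quiver Hecke module of affine type $\tilde{\mathsf A}_{N-1}$, $N\ge3$. This includes all simple modules of symmetric groups in odd characteristic.
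\end{abstract}

\section{Introduction}

The aim of this article is to understand the algebras obtained from the negative half of a quantum group by making its generators nilpotent. For $\widehat{\mathfrak{sl}}_N$ and generators of square zero, one gets the affine nilTemperley-Lieb algebra $\ntl$. Benkart and Meinel \cite{BM} found a normal form for this algebra, gave a new proof that its particle representation is faithful, and computed its center. Their arguments depend on the fact that each defining relation either kills a monomial or commutes two generators. Once squares survive, so do the Serre relations, and it is not even clear that the size of the quotient is independent of the quantum parameter and of the ground field. We use two tools in place of the combinatorics of words: a convexity argument for quiver Hecke algebras, and the degree of a polynomial along lines of rank one in a loop group.

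Let $\U$ be Lusztig's $\ZZ[v,v^{-1}]$-form of $U_v^-(\mathfrak g)$, where $\mathfrak g$ is a symmetrizable Kac-Moody algebra. Given $\ell_i\in\NN\cup\{\infty\}$ for each simple root, let $J$ be the two-sided ideal generated by the $f_i^{(n)}$ with $n>\ell_i$. We call $\U/J$ the \emph{nilTemperley-Lieb algebra of level} $(\ell_i)$. When $\mathfrak g=\widehat{\mathfrak{sl}}_N$ with $N\ge3$ and all $\ell_i=\ell$, we denote it by $\ntl^{(\ell)}$. These algebras are related to earlier work in several ways.

\begin{itemize}
\item \emph{They are two-sided analogues of highest weight modules.}

The quotient of $\U$ by the \emph{left} ideal with the same generators is an integrable highest weight module, if the $\ell_i$ are finite. This module has a canonical basis because the left ideal is spanned by canonical basis elements \cite[Thm.~14.3.2]{Lu}. The proof uses crystal operators, which act at one end of a monomial. It does not apply to a divided power in the middle.

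\item \emph{At level one they are the usual nilTemperley-Lieb algebras.}

In simply laced type, the Serre relation $f_if_jf_i=f_i^{(2)}f_j+f_jf_i^{(2)}$ becomes $f_if_jf_i=0$. In particular $\ntl^{(1)}=\ntl$. This algebra governs the quantum cohomology of Grassmannians \cite{Po,KS}. Its action on particle configurations is faithful by \cite[Prop.~9.1]{KS} and \cite{BM}; see \cite{BFZ} for the finite case.

\item \emph{The level measures how far a Hecke algebra module is from being calibrated.}

The character of a quiver Hecke module is a linear form on $\U$. It vanishes on $J$ exactly when no weight of the module contains more than $\ell_i$ consecutive letters $i$. In simply laced type, the simple modules of level one are the homogeneous modules of Kleshchev and Ram \cite{KR}. For symmetric groups they are the completely splittable modules classified by Kleshchev \cite{Kl}. For complex representations of $p$-adic general linear groups, that is, in type $\mathsf A_\infty$ and characteristic zero, Gurevich \cite{Gu} showed that the length of the longest run is the width of the multisegment.

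\item \emph{The level counts minors.}

The matrix coefficients of the particle representation are the cylindric minors of a periodic matrix, as studied in \cite{LP}. Faithfulness at level $\ell$ says that a function on the unipotent loop group which vanishes on $J$ is a combination of products of $\ell$ such minors. Standard monomials for minors on arc spaces were studied in \cite{FM,LS}. Our main difficulty is that $\U$ only sees matrices of determinant one.
\end{itemize}

The article is organized as follows. Section \ref{sec:not} fixes notation. In Section \ref{sec:can} we prove our first main result (Corollary \ref{cor:ideal}).

\begin{thmnn}
For every symmetrizable $\mathfrak g$ and every level, $J$ is spanned by a subset of the canonical basis. Hence $\U/J$ is free over $\ZZ[v,v^{-1}]$ and has a canonical basis.
\end{thmnn}

The proof shows that an extremal restriction of a simple quiver Hecke module is simple and determines the module. Related extremality statements are known for Mirkovi\'c-Vilonen polytopes \cite{TW}, for $F$-polynomials \cite{Fe} and for theta functions \cite{CMMM}.

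In Section \ref{sec:rep} we let $\ntl^{(\ell)}$ act on the $\ell$th tensor power of the particle representation $\V$, and we attach a monomial $f[\m]$ to each aperiodic multisegment $\m$. The second main result is Theorem \ref{thm:faith}.

\begin{thmnn}[Normal form]
Over any commutative ring and for any invertible value of $v$, the algebra $\ntl^{(\ell)}$ acts faithfully on $\V^{\otimes\ell}$. The monomials $f[\m]$ with $\m$ aperiodic of width at most $\ell$ form a basis.
\end{thmnn}

In Section \ref{sec:center} we determine the center (Theorem \ref{thm:center}).

\begin{thmnn}
Over $\CC$ and at $v=1$, the center of $\ntl^{(\ell)}$ is the ring of families of polynomials $P_k\in\CC[t_1,\dots,t_\ell]$, indexed by $k\in\{0,\dots,N\}^\ell$, with the following properties.
\begin{itemize}
\item[(Z1)] The family is invariant under simultaneous permutations of the $k_s$ and the $t_s$.
\item[(Z2)] For each $s$, replacing $k_s$ by $0$, replacing $k_s$ by $N$, and setting $t_s=0$ give the same polynomial.
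\item[(Z3)] If $1\le j\le\min(N-k_1,k_2)$, then $(t_1-t_2)^j$ divides
$\sum_{r=0}^j(-1)^r\binom jrP_{(k_1+r,\,k_2-r,\,k_3,\dots,k_\ell)}$.
\end{itemize}
\end{thmnn}

For $\ell=1$ only (Z2) remains, and this is the description in \cite{BM}. Conditions of the shape (Z3) are familiar from the equivariant cohomology of affine Springer fibers \cite{GKM}. They imply that, unlike $\ntl$, the algebras of level $\ell\ge2$ are not finitely generated over their centers.

In Section \ref{sec:simple} we extend Gurevich's theorem to roots of unity and to arbitrary fields (Theorem \ref{thm:width}).

\begin{thmnn}
Let $L_\m$ be the simple quiver Hecke module of type $\tilde{\mathsf A}_{N-1}$ labelled by $\m$, over any field. The longest run of a letter $i$ in a weight of $L_\m$ is as long as the longest nested chain of segments of $\m$ through $i$. The width of $\m$ is the least number of homogeneous simple modules whose induction product has $L_\m$ as a composition factor.
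\end{thmnn}

For symmetric groups, the case of runs of length one is Kleshchev's criterion. Section \ref{sec:proof} contains the proofs postponed from Section \ref{sec:rep}. The description of the center is the only one of the four theorems that restricts the ground ring or the value of $v$; we do not determine the center in the other cases.

\section{Notation}\label{sec:not}

Put $\A=\ZZ[v,v^{-1}]$. The $\A$-algebra $\U$ is generated by the divided powers $f_i^{(n)}$, $i\in I$, and is graded by the weights $\nu\in\NN^I$. Its canonical basis is $\B$. We write $\bb^*(u)$ for the coefficient of $\bb\in\B$ in $u\in\U$.

\emph{Outside Section \ref{sec:can} we assume $\mathfrak g=\widehat{\mathfrak{sl}}_N$, $I=\ZZ/N\ZZ$ and $N\geq3$.}

A \emph{segment} $[a,b)$ is a pair of integers $a\le b$, thought of as the journey of a particle from $a$ to $b$. Its length is $b-a$, and it is \emph{empty} if $a=b$. It \emph{contains} $[a',b')$ if $a\le a'$ and $b'\le b$. It \emph{crosses} $i\in I$ if it contains $[i',i'+1)$ for some $i'\equiv i$. Its weight is $\alpha_a+\dots+\alpha_{b-1}$.

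A \emph{padded multisegment} $\m$ is a finite multiset of segments, each taken up to translation by multiples of $N$. It is a \emph{multisegment} if it has no empty segments. Its \emph{lift} is the multiset of all translates of its segments. A \emph{chain} in $\m$ is a submultiset of the lift that is totally ordered by containment. We set
\begin{align*}
w(\m)&=\text{the largest size of a chain (the \emph{width})},\\
w_i(\m)&=\text{the largest size of a chain whose members cross }i,\\
E(\m)&=\text{the sum of the squared lengths of the segments of $\m$ (the \emph{energy})}.
\end{align*}
For a multisegment, $w=\max_iw_i$. Let $\per_d=\sum_{a=1}^N[a,a+d)$ for $d\ge1$. A multisegment is \emph{aperiodic} if it includes no $\per_d$. A \emph{ladder} is a padded multisegment of width at most one. We allow the ladder $0$ with no segments.

A \emph{path} is an infinite sequence of segments in which each step lowers $a$ by one or raises $b$ by one, both kinds of step occurring infinitely often. The members of a chain lie on a path, which can be started at any segment contained in all of them.

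\begin{lemma}\label{lem:comb}
(a) A padded multisegment of width at most $\ell$ is a sum $\lad_1+\dots+\lad_\ell$ of ladders. Any two such decompositions are connected by moves that replace $(\lad_s,\lad_{s+1})$ by two ladders with the same sum.

(b) For a multisegment $\m$ we have $w_i(\m+\per_d)\ge w_i(\m)+1$.
\end{lemma}

\begin{proof}
(a) Take one copy of each maximal segment of the lift. This gives a ladder, and removing it lowers the width by one. Iterating gives the \emph{standard decomposition}. Starting from any decomposition, make $(\lad_s,\lad_{s+1})$ standard for $s=\ell-1,\dots,1$ in turn. Then $\lad_1$ contains every maximal segment, and therefore no other segment. Now use induction on $\ell$.

(b) A path starting at $[i,i+1)$ contains a segment of each positive length.
\end{proof}

\section{The canonical basis}\label{sec:can}

In this section $\mathfrak g$ is any symmetrizable Kac-Moody algebra. We prove a statement about monomials that is more general than what we need.

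\begin{thm}\label{thm:convex}
Fix $i_1,\dots,i_r\in I$, a linear form $\varphi$ on $\mathbb R^r$ and $\kappa\in\mathbb R$. The $\A$-span of the monomials
\[f(\cc)=f_{i_1}^{(c_1)}\cdots f_{i_r}^{(c_r)},\qquad \cc\in\NN^r,\quad\varphi(\cc)>\kappa,\]
is spanned by a subset of $\B$.
\end{thm}

\begin{cor}\label{cor:ideal}
For every level, the ideal $J$ is spanned by a subset of $\B$. The images of the other elements of $\B$ form an $\A$-basis of $\U/J$.
\end{cor}

\begin{proof}
The ideal $J$ is the sum, over all words $(i_1,\dots,i_r)$ and all positions $s$ with $\ell_{i_s}<\infty$, of the spans given by $\varphi(\cc)=c_s$ and $\kappa=\ell_{i_s}$.
\end{proof}

To prepare the proof of the theorem, suppose first that the Cartan matrix is symmetric. Let $R_\nu$ be the complex quiver Hecke algebra of weight $\nu$ of a corresponding quiver, with its usual generators $e(\underline j)$, $y_s$, $\psi_s$. We use two facts.
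\begin{itemize}
\item[(R1)] For each word $\underline j$ and any choice of reduced expressions, the elements $\psi_wy^ne(\underline j)$ form a basis of $R_\nu e(\underline j)$ \cite{KL,Ro}.
\item[(R2)] The Grothendieck ring of finitely generated graded projective modules is $\U$. The indecomposable projectives, suitably shifted, correspond to $\B$ \cite{KL,Ro,VV}.
\end{itemize}
Let $L_\bb$ be the simple head of the projective module corresponding to $\bb$.

For later use we replace the letters $i_s$ by subsets $I_s\subset I$, none of which contains two adjacent vertices. An exponent is now a tuple $\cc=(c_1,\dots,c_r)$ of weights $c_s\in\NN^{I_s}$, and
\[f(\cc)=f^{(c_1)}\cdots f^{(c_r)},\qquad f^{(c_s)}=\prod_{j\in I_s}f_j^{(c_{s,j})}.\]
The weight space $\U_{c_s}$ is spanned by $f^{(c_s)}$. Hence the parabolic subalgebra $H_\cc=R_{c_1}\otimes\dots\otimes R_{c_r}$ has only one graded simple module up to shift. Let $e_\cc$ be the identity of $H_\cc$. By (R2) and Frobenius reciprocity,
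\begin{equation}\label{eq:length}
\bb^*(f(\cc))\in\NN[v,v^{-1}],\qquad \bb^*(f(\cc))\big|_{v=1}=\text{length of the $H_\cc$-module }e_\cc L_\bb .
\end{equation}
The \emph{support} of $\bb$ is the finite set of $\cc$ for which this coefficient is nonzero.

Let $\varphi$ be a linear form on exponents, and put $h(\cc)=\sum_ss\,|c_s|$, where $|c_s|$ is the height of $c_s$. Write $\cc\prec\cc'$ if $(\varphi(\cc),h(\cc))$ is lexicographically smaller than $(\varphi(\cc'),h(\cc'))$.

\begin{lemma}\label{lem:extremal}
If the support of $\bb$ is nonempty, it has a unique maximal element $\cc(\bb)$. The coefficient $\bb^*(f(\cc(\bb)))$ is a power of $v$, and $\cc(\bb)$ determines $\bb$.
\end{lemma}

\begin{proof}
Let $\cc,\cc'$ have the same total weight $\nu$ and the same values of $\varphi$ and $h$. Let $K\subset R_\nu$ be the ideal generated by the $e_{\cc''}$ with $\cc''\succ\cc$. We claim that
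\begin{equation}\label{eq:mackey}
e_{\cc'}R_\nu e_\cc\subset K\quad\text{if }\cc'\ne\cc,\qquad\qquad e_\cc R_\nu e_\cc\subset H_\cc+K .
\end{equation}
Every permutation is a length-additive product $w'ww''$, where $w'$ and $w''$ lie in the Young subgroups of $\cc'$ and $\cc$, and $w$ is a minimal double coset representative. By (R1), the $(H_{\cc'},H_\cc)$-bimodule $e_{\cc'}R_\nu e_\cc$ is therefore generated by the elements $\psi_we(\underline j)$ that it contains, with $w$ minimal. We may choose the reduced expression separately for each of them.

Fix such an element. The strands going from block $s$ of $\cc$ to block $t$ of $\cc'$ form a bundle of parallel strands, of some weight $\gamma_{st}\in\NN^{I_s\cap I_t}$. At one end the bundles are ordered lexicographically by $(s,t)$, and at the other end by $(t,s)$. So two bundles cross exactly when they are incomparable in the product order on pairs $(s,t)$. Every linear extension of the product order thus gives a length-additive factorization of $w$, in which the bundles pass through that arrangement.

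Sort the bundles by $\max(s,t)$, breaking ties by $s+t$. This shows that, for a suitable reduced expression, $\psi_we(\underline j)$ factors through $e_{\cc^+}$. Sorting by $\min(s,t)$ gives the same statement for $e_{\cc^-}$. Here
\[c^+_u=\sum_{\max(s,t)=u}\gamma_{st},\qquad c^-_u=\sum_{\min(s,t)=u}\gamma_{st}.\]
Both weights lie in $\NN^{I_u}$, and $\cc^++\cc^-=\cc+\cc'$.

If $(\gamma_{st})$ is diagonal, then $\cc=\cc'$ and $w=1$. Otherwise $2h(\cc^+)>h(\cc)+h(\cc')=2h(\cc)$. In that case either $\varphi(\cc^+)\ge\varphi(\cc)$, so that $\cc^+\succ\cc$, or $\varphi(\cc^-)>\varphi(\cc)$, so that $\cc^-\succ\cc$. We choose the reduced expression accordingly and obtain an element of $K$. This proves \eqref{eq:mackey}.

Now let $\cc,\cc'$ be maximal in the support of $\bb$, so that $KL_\bb=0$. Since $L_\bb$ is simple, $e_{\cc'}R_\nu e_\cc L_\bb=e_{\cc'}L_\bb\neq0$, and hence $\cc'=\cc$. The functor $L\mapsto e_\cc L$ is a bijection from the simple $R_\nu/K$-modules not killed by $e_\cc$ to the simple modules over $e_\cc(R_\nu/K)e_\cc$. By \eqref{eq:mackey}, this last algebra is a quotient of $H_\cc$. So $e_\cc L_\bb$ is the unique simple $H_\cc$-module. This gives the statement about the coefficient, by \eqref{eq:length}, and shows that only one $\bb$ has $\cc(\bb)=\cc$.
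\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
We use Lusztig's construction of $\B$ by folding \cite[Chs.~12--14]{Lu}. There is a symmetric Cartan datum with an automorphism $\sigma$ such that $I$ is the set of orbits and no orbit contains adjacent vertices. The elements $\bb\in\B$ correspond to the $\sigma$-fixed elements $\tilde\bb$ of the canonical basis of the symmetric datum. Take $I_s$ to be the orbit $i_s$, so that $\NN^r$ is the set of $\sigma$-fixed exponents. Write $\tilde f(\cc)$ for the unfolded monomials.

For $\cc\in\NN^r$, the coefficient of $v^n$ in $\tilde\bb^*(\tilde f(\cc))$ is the dimension of a multiplicity space of perverse sheaves. The coefficient of $v^n$ in $\bb^*(f(\cc))$ is an integer, equal to the trace of an automorphism of finite order of that space. Thus $\bb^*(f(\cc))$ is zero if $\tilde\bb^*(\tilde f(\cc))$ is zero, and it is $\pm v^n$ if $\tilde\bb^*(\tilde f(\cc))=v^n$.

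Extend $\varphi$ to all exponents by averaging over $\sigma$. The relation $\prec$ and the support of $\tilde\bb$ are $\sigma$-invariant. By the uniqueness in Lemma \ref{lem:extremal}, $\cc(\tilde\bb)$ lies in $\NN^r$ whenever it is defined.

Let $\B_\kappa$ be the set of $\bb$ for which $\cc(\tilde\bb)$ is defined and $\varphi(\cc(\tilde\bb))>\kappa$. Every $f(\cc)$ with $\varphi(\cc)>\kappa$ lies in the span of $\B_\kappa$. Conversely, for $\bb\in\B_\kappa$, Lemma \ref{lem:extremal} gives
\[f(\cc(\tilde\bb))\in\pm v^n\,\bb+\sum_{\cc(\tilde\bb')\succ\cc(\tilde\bb)}\A\,\bb'.\]
Each weight space has finite rank, so descending induction expresses $\bb$ in terms of the given monomials.
\end{proof}

\section{A faithful representation}\label{sec:rep}

We return to $\widehat{\mathfrak{sl}}_N$. Consider the free $\A[t]$-module with basis $e_1,\dots,e_N$, and put $e_{a+N}=te_a$. Let $\V$ be its exterior algebra over $\A[t]$. The generator $f_i$ acts as the derivation that sends $e_a$ to $e_{a+1}$ if $a\equiv i$, and to zero otherwise. This is the particle representation of \cite{Po,KS,BM}, where $t$ is called $q$. For $k\ge1$ the wedges
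\begin{equation}\label{eq:wedges}
e_{b_1}\wedge\dots\wedge e_{b_k},\qquad 1\le b_1<\dots<b_k<b_1+N,
\end{equation}
form an $\A$-basis of the $k$-particle part. Each $f_i$ sends such a wedge to another one or to zero, without signs.

Let $K_i$ act on a wedge by $v^{n_i-n_{i+1}}$, where $n_i$ is the number of particles at position $i$ modulo $N$. The coproduct makes $\V^{\otimes\ell}$, with tensor products over $\A$, into a $\U$-module:
\[f_i\longmapsto\sum_{s=1}^\ell K_i^{\otimes(s-1)}\otimes f_i\otimes1^{\otimes(\ell-s)}.\]
The summands have square zero and commute up to $v^{\pm2}$. So $f_i^{(n)}$ acts with coefficients in $\NN[v,v^{-1}]$, and it acts by zero if $n>\ell$. Thus $\V^{\otimes\ell}$ is a module over $\ntl^{(\ell)}$. We write $t_s$ for $t$ acting in the $s$th factor.

We next describe the matrix coefficients at $v=1$. Let $\PP$ be the polynomial ring over $\CC$ in variables $x_{ab}=x_{a+N,b+N}$, $a\le b$. These are the coordinates of a periodic triangular matrix
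\[g\,e_a=\sum_{b\ge a}x_{ab}e_b,\]
which we also regard as an $N\times N$ matrix over $\CC[[t]]$. The monomials $x^\m$ of $\PP$ are indexed by padded multisegments. Setting $x_{aa}=1$ gives the coordinate ring $\PP^\circ$ of the group $G$ of unitriangular $g$. We identify $\PP^\circ$ with the subring of $\PP$ generated by the $x_{ab}$ with $a<b$.

The specialization $\U_\CC$ of $\U$ at $v=1$ is $U(\mathfrak n)$, where $\mathfrak n$ is the Lie algebra of traceless, strictly triangular periodic matrices that are polynomial in $t$. It is paired with $\PP$ and with $\PP^\circ$ by
\begin{equation}\label{eq:pair}
F\bigl(\exp(s_1f_{i_1})\cdots\exp(s_rf_{i_r})\bigr)=\sum_\cc\bigl\langle f_{i_1}^{(c_1)}\cdots f_{i_r}^{(c_r)},F\bigr\rangle\,s_1^{c_1}\cdots s_r^{c_r}.
\end{equation}

Write a ladder as $\lad=\sum_{j=1}^k[a_j,b_j)$ with $1\le a_1<\dots<a_k\le N$. Then $b_1<\dots<b_k<b_1+N$. The \emph{minor} $\Delta_\lad\in\PP$ is the coefficient of $e_{b_1}\wedge\dots\wedge e_{b_k}$ in $ge_{a_1}\wedge\dots\wedge ge_{a_k}$, and $\Delta_0=1$. Note that $\pm\Delta_{\per_d}$ is the coefficient of $t^d$ in $\det g$. The ideal generated by the $\Delta_{\per_d}$ therefore pairs to zero with $\U_\CC$.

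\begin{lemma}\label{lem:minor}
We have $\Delta_\lad=x^\lad+(\text{monomials of greater energy})$. All these monomials have the same total length and the same starting points modulo $N$. Every nonzero matrix coefficient of $g$ on $\V$ is a minor.
\end{lemma}

\begin{proof}
Take two wedges \eqref{eq:wedges} with indices $a_j$ and $b_j$, extended by $a_{j+k}=a_j+N$ and $b_{j+k}=b_j+N$. Their matrix coefficient is a signed sum of monomials $\prod_{j=1}^kx_{a_j,\rho(a_j)}$. Here $\rho$ runs over the $N$-periodic bijections $\{a_j\}\to\{b_j\}$ with $\rho(a)\ge a$ and $\sum_{j=1}^k(\rho(a_j)-b_j)=0$. If $\rho(a_j)>\rho(a_{j+1})$, then exchanging these two values periodically keeps both conditions and lowers the energy. Repeating this, we end at the increasing bijection $a_j\mapsto b_j$, which occurs with sign $+$.
\end{proof}

Let $\Pi_\m$ be the product of the minors of the ladders in the standard decomposition of $\m$. If $\m$ is a multisegment and $\m'$ consists of those segments that cross $i$, put $\Pi^i_\m=\Pi_{\m'}\,x^{\m-\m'}$. Note that $w(\m')=w_i(\m)$. Both $\Pi_\m$ and $\Pi_\m^i$ are equal to $x^\m$ plus monomials of greater energy.

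A \emph{line over} the segment $[a_0,b_0)$ is a line of periodic triangular matrices of the form
\[x_{ab}+s\sum_{n\in\ZZ}y_{a+nN}\,u_{b+nN}\qquad(s\in\CC),\]
where $y$ and $u$ are finitely supported, $y_a=0$ for $a>a_0$, and $u_b=0$ for $b<b_0$. The direction of such a line is a matrix of rank at most one over $\CC[t]$. So every minor has degree at most one along it. The next lemma is a converse.

\begin{lemma}\label{lem:line}
Suppose that $F\in\PP$ has degree at most $\ell$ along all lines over a segment $\omega_0$. If $x^\m$ is a monomial of least energy in $F$, then every chain in $\m$ whose members contain $\omega_0$ has at most $\ell$ elements.
\end{lemma}

\begin{proof}
Put the chain on a path starting at $\omega_0=[a_0,b_0)$. Each step of the path introduces one new endpoint. So there are integers $\alpha(a)$ and $\beta(b)$, for $a\le a_0$ and $b\ge b_0$, such that
\[\delta(a,b)=\alpha(a)+\beta(b)-(b-a)^2\]
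vanishes on the path. We have $\delta(a-1,b)+\delta(a,b+1)=\delta(a,b)+\delta(a-1,b+1)+2$. Hence $\delta(a,b)$ is twice the area enclosed by the path and the horizontal and vertical lines joining $(a,b)$ to it. In particular $\delta>0$ off the path.

Take an initial part of the path that includes the chain. Its segments have distinct lengths, so they give distinct variables. We can choose $\bar y_a$ and $\bar u_b$, supported on its endpoints, so that $\eta_{ab}=\bar y_a\bar u_b$ takes any prescribed nonzero values on it. Set $\eta=0$ for all other variables. Consider the line given by
\[x_{ab}=\tau^{(b-a)^2}\xi_{ab},\qquad y_a=\tau^{\alpha(a)}\bar y_a,\qquad u_b=\tau^{\beta(b)}\bar u_b.\]
As $\tau\to0$, the restriction of $\tau^{-E(\m)}F$ to this line tends to $F_0(\xi+s\eta)$, where $F_0$ is the part of $F$ of least energy. So $F_0(\xi+s\eta)$ has degree at most $\ell$ in $s$. By continuity, $\eta$ may also take the value zero on the path. Take $\eta=\xi$ on the variables of the chain and $\eta=0$ elsewhere. This multiplies those variables by $1+s$, so $F_0$ has total degree at most $\ell$ in them.
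\end{proof}

The monomials in our normal form are instances of the distinguished words of \cite{Ri,DDX}.

\begin{defi}\label{def:normal}
Put $f[0]=1$. For an aperiodic $\m\ne0$, let $d_i$ be the greatest length of a segment of $\m$ starting at $i$, or $0$ if there is none. The $d_i$ are not all equal, so there is a least $i\in\{0,\dots,N-1\}$ with $d_i>d_{i+1}$. Suppose that $\m$ has $c$ segments $[i,b)$ of length greater than $d_{i+1}$. Replace each of them by $[i+1,b)$ and discard empty segments, obtaining $\m'$. Set $f[\m]=f[\m']\,f_i^{(c)}$.
\end{defi}

The multisegment $\m'$ is again aperiodic. Indeed, it has no segment starting at $i$ of length greater than $d_{i+1}$, and each of its segments of length at most $d_{i+1}$ already occurs in $\m$.

\begin{ex}
For $N=3$, the multisegment $\m=[0,3)+[2,3)$ has $(w_0,w_1,w_2)=(1,1,2)$, and $f[\m]=f_2^{(2)}f_1f_0$.
\end{ex}

We now state three results whose proofs are postponed to Section \ref{sec:proof}. Let $\U_\CC^*$ be the graded dual of $\U_\CC$.

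\begin{lemma}\label{lem:tri}
If $\m$ is aperiodic and $\n$ is any multisegment with $E(\n)\ge E(\m)$, then $\langle f[\m],x^\n\rangle=\delta_{\m\n}$. The $f[\m]$ form a basis of $\U_\CC$, and the $x^\m$ with $\m$ aperiodic give a basis of $\U_\CC^*$.
\end{lemma}

Let $0\ne\xi\in\U^*_\CC$. We say that an aperiodic $\m$ is \emph{leading} for $\xi$ if $\xi(f[\m])\neq0$ and $E(\m)$ is minimal with this property. Let $\deg_i\xi$ be the largest $n$ such that $\xi(\U_\CC f_i^n\U_\CC)\ne0$.

\begin{prop}\label{prop:deg}
If $\m$ is leading for $\xi$, then $w_i(\m)\le\deg_i\xi$ for every $i$.
\end{prop}

\begin{thm}\label{thm:faith}
The $f[\m]$ with $\m$ aperiodic and $w(\m)\le\ell$ form an $\A$-basis of $\ntl^{(\ell)}$. For every commutative $\A$-algebra $\Bbbk$, the algebra $\Bbbk\otimes_\A\ntl^{(\ell)}$ acts faithfully on $\Bbbk\otimes_\A\V^{\otimes\ell}$.
\end{thm}

\begin{rem}
Unlike Corollary \ref{cor:ideal}, faithfulness on $\mathfrak g$-modules does not hold in all types. In type $\mathsf D_4$ with central node $2$, the monomial $f_2f_1f_3f_4f_2$ is nonzero at level one. It kills every finite-dimensional $\mathfrak g$-module on which all $f_i^2$ vanish, because such a module has no weight $\mu$ with $\langle\mu,\alpha_2^\vee\rangle=2$.
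\end{rem}

\section{Description of the center}\label{sec:center}

In this section the ground field is $\CC$ and $v=1$. We abbreviate
\[\T_\ell=\CC\otimes_\A\ntl^{(\ell)}=U(\mathfrak n)/(f_i^{\ell+1}\mid i\in I).\]
By Theorem \ref{thm:faith}, the coproduct gives inclusions $\T_\ell\subset\T_1^{\otimes\ell}\subset\operatorname{End}(\V^{\otimes\ell})$. We decompose $\V^{\otimes\ell}$ by particle numbers into the submodules
\[\V_k=\CC[t_1,\dots,t_\ell]\otimes\textstyle\bigwedge^{k_1}\CC^N\otimes\dots\otimes\bigwedge^{k_\ell}\CC^N,\qquad k\in\{0,\dots,N\}^\ell.\]
A family $P=(P_k)$ of polynomials is identified with the operator that multiplies $\V_k$ by $P_k$. Conditions (Z1)--(Z3) are those of the introduction.

\begin{prop}\label{prop:nec}
Every central element $z\in\T_\ell$ is a family satisfying (Z1)--(Z3).
\end{prop}

\begin{proof}
Specialize the $t_s$ to distinct nonzero numbers. Evaluation at these numbers maps $\mathfrak n$ onto $\mathfrak{sl}_N^{\oplus\ell}$, so $\V_k$ specializes to a simple module. The polynomial matrix of $z$ on $\V_k$ is thus scalar at a dense set of points, and hence equals a polynomial $P_k$.

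Cocommutativity gives (Z1). The modules $\bigwedge^0\CC^N$ and $\bigwedge^N\CC^N$ are trivial, and at $t_s=0$ the module $\bigwedge^{k_s}\CC^N$ has a trivial submodule. In all three cases $z$ therefore acts by the same scalar as on the tensor product of the other factors. This is (Z2).

For (Z3), identify the first two exterior algebras with $\bigwedge(\CC^N\otimes\CC^2)$. Given a $2\times2$ matrix $M$, let $Xt^n\in\mathfrak n$ act on $\CC^N\otimes\CC^2$ as $X\otimes M^n$. Then $z$ acts by an operator $z(M)$ that is polynomial in $M$ and equivariant for $\mathrm{GL}_2$. For $M_0=\operatorname{diag}(t_1,t_2)$ we have $z(M_0)=P$.

Let $\varepsilon=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $h=\exp(\varepsilon/(t_2-t_1))$. Then $hM_0h^{-1}=M_0+\varepsilon$, so $hPh^{-1}$ is polynomial. Its component from $\V_k$ to $\V_{(k_1+j,k_2-j,\dots)}$ is
\[\frac{\varepsilon^j}{j!\,(t_2-t_1)^j}\sum_{r=0}^j(-1)^r\binom jrP_{(k_1+r,\,k_2-r,\dots)}.\]
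Here $\varepsilon$ acts as the derivation that moves a particle from the second factor to the first. Its $j$th power is nonzero on $\V_k$ when $j\le\min(N-k_1,k_2)$. This proves (Z3).
\end{proof}

For the converse we need a criterion for an element of $\T_1^{\otimes\ell}$ to lie in $\T_\ell$. Let $\mathfrak b\supset\mathfrak n$ be the Lie algebra of all triangular periodic matrices that are polynomial in $t$, with no condition on the diagonal or the trace. The module $\V\otimes\V$ is the direct sum of its \emph{occupation spaces}. In each of these, the total number $\mu_a\in\{0,1,2\}$ of particles at every position $a$ is fixed. Call an operator on $\V\otimes\V$ \emph{local} if on each occupation space it agrees with some element of $U(\mathfrak b)$. A \emph{contraction} of $z\in\T_1^{\otimes\ell}$ is an element of $\T_1\otimes\T_1$ obtained by applying minors, viewed as linear forms on $\T_1$, to all but two adjacent tensor factors.

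\begin{lemma}\label{lem:glue}
An element $z\in\T_1^{\otimes\ell}$ lies in $\T_\ell$ if and only if all its contractions are local.
\end{lemma}

\begin{proof}
The contractions of an element of $\T_\ell$ lie in $\T_2$, so they are local. Conversely, let $z\ne0$ have local contractions. Write $z(\lad_1,\dots,\lad_\ell)$ for its matrix coefficients, as in Lemma \ref{lem:minor}. Let $E$ be the largest total energy of a tuple of ladders with nonzero coefficient. We claim that the coefficient of a tuple of energy $E$ is unchanged by the following two operations.

\emph{Deleting the empty segments of a ladder $\lad$.} Call the result $\lad^\circ$. By Theorem \ref{thm:faith} and Lemma \ref{lem:tri}, the minors of the aperiodic ladders without empty segments form a basis of the graded dual of $\T_1$. This basis is triangular with respect to the $f[\m]$. The form $\Delta_\lad-\Delta_{\lad^\circ}$ kills every $f[\m]$ with $E(\m)\le E(\lad)$. It is therefore a combination of minors of greater energy, and these contribute nothing by the choice of $E$.

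\emph{Replacing $(\lad_s,\lad_{s+1})$ by a pair $(\lad'_s,\lad'_{s+1})$ with the same sum.} Consider
\[F=\Delta_{\lad_s}\Delta_{\lad_{s+1}}-\Delta_{\lad'_s}\Delta_{\lad'_{s+1}}\in\PP.\]
Its monomials have greater energy than $\lad_s+\lad_{s+1}$, the same total length, and the same multiset $\mu$ of starting points. Moreover $F$ has degree at most two along the lines over every segment. By Lemma \ref{lem:line}, its monomials $x^\n$ of least energy have width at most two. Subtract the corresponding multiples of $\Pi_\n$ and repeat. This expresses $F$ as a combination of products of two minors, all of greater energy and with starting points $\mu$.

The resulting identity in $\PP$ is a linear relation among matrix coefficients whose source lies in one occupation space. It holds for all triangular $g$, hence for elements of $U(\mathfrak b)$, and hence for local operators. The terms of greater energy again contribute nothing. This proves the claim.

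By Lemma \ref{lem:comb}(a), the coefficient of a tuple of energy $E$ depends only on the multisegment $\m$ formed by its nonempty segments. Call it $z_\m$. If $\m$ is not aperiodic, Lemma \ref{lem:comb} gives a decomposition of $\m$ into $\ell$ ladders, one of which is some $\per_d$. Since $\Delta_{\per_d}$ vanishes on $\T_1$, we get $z_\m=0$. By Lemma \ref{lem:tri}, the element $z-\sum_\m z_\m f[\m]$ has no nonzero coefficient of energy $\ge E$. Its contractions are local, so we are done by induction on $E$.
\end{proof}

\begin{lemma}\label{lem:local}
For $\ell=2$, a family $P$ satisfying (Z1)--(Z3) is local.
\end{lemma}

\begin{proof}
Fix an occupation space with $n$ particles in total, and write $k=k_1$ and $k_2=n-k$. The scalar matrix $t^r\in\mathfrak b$ acts by $\pi_r=kt_1^r+(n-k)t_2^r$.

Let $k_0=\max(0,n-N)$. Newton interpolation in $k$ writes $P_{(k,n-k)}$ as a combination of the $\binom{k-k_0}j$. By (Z3), the $j$th coefficient is divisible by $(t_1-t_2)^j$. Since $k(t_1-t_2)=\pi_1-nt_2$, there is a polynomial $Q$ with
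\[P_{(k,n-k)}=Q(t_1,t_2,\pi_1)\qquad\text{for }k_0\le k\le\min(n,N).\]
By (Z1), we may take $Q$ symmetric in its first two arguments.

Suppose that some position $a$ is doubly occupied. Then the diagonal matrix unit at $a$, multiplied by $t^r$, acts on the occupation space by $t_1^r+t_2^r$. These operators and $\pi_1$ generate $Q$, so we are done. The case $n=0$ follows from (Z2).

In the remaining case $1\le n\le N$. Put $A=nt_1-\pi_1$ and $B=nt_2-\pi_1$, and write
\[Q=Q_0(\pi_1,A+B)+AB\,Q_1(\pi_1,A+B,AB).\]
For $k=n$ we have $A=0$, $\pi_1=nt_1$ and $B=n(t_2-t_1)$, while $P_{(n,0)}$ does not depend on $t_2$. Hence $Q_0$ depends only on $\pi_1$. For $r\ge2$, the expression
\[kA^r+(n-k)B^r=-n\,AB\,(A^{r-2}+A^{r-3}B+\dots+B^{r-2})\]
is a polynomial in $\pi_1,\dots,\pi_r$, with coefficients independent of $k$. Modulo $(AB)^2$ it equals $-nAB(A+B)^{r-2}$. By induction on the degree, every $(AB)^a(A+B)^b$ with $a\ge1$ is then a polynomial in the $\pi_r$. So is $Q$.
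\end{proof}

\begin{thm}\label{thm:center}
The center of $\T_\ell$ is the ring of all families satisfying (Z1)--(Z3).
\end{thm}

\begin{proof}
One inclusion is Proposition \ref{prop:nec}. For $1\le k\le N-1$, the algebra $\T_1$ contains an element $\mathbf t_k$ that acts by $t$ on the $k$-particle part of $\V$ and by zero on the other parts \cite[Sec.~5]{BM}. A family $P$ satisfying (Z2) therefore lies in $\T_1^{\otimes\ell}$. If it also satisfies (Z1) and (Z3), then its contractions satisfy (Z1)--(Z3) for $\ell=2$. By Lemmas \ref{lem:local} and \ref{lem:glue}, $P$ lies in $\T_\ell$. It is central because it commutes with $\T_\ell$ on a faithful module.
\end{proof}

\begin{ex}
Let $N=3$ and $\ell=2$. There is no nonzero central family that is homogeneous of degree one, so $\mathbf t_1$ and $\mathbf t_2$ do not lift to central elements of $\T_2$. The element $\mathbf t_1^2+\mathbf t_2^2$ does lift, to the family with
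\[P_{(1,1)}=P_{(2,2)}=t_1^2-t_1t_2+t_2^2,\qquad P_{(1,2)}=P_{(2,1)}=(t_1-t_2)^2.\]
The other $P_k$ are determined by (Z2).
\end{ex}

\begin{cor}
For $\ell\ge2$, the algebra $\T_\ell$ is not finitely generated as a module over its center.
\end{cor}

\begin{proof}
By (Z3) and (Z2), the polynomial $P_{(N-1,1,0,\dots,0)}$ is constant on $t_1=t_2$. So the evaluation modules of the adjoint representation at the points of $\CC^\times$ all have the same central character. They are simple and pairwise nonisomorphic. An algebra that is finite over its center has only finitely many simple modules with a given central character.
\end{proof}

\section{Simple modules of quiver Hecke algebras and symmetric groups}\label{sec:simple}

Consider the quiver Hecke algebras of the cyclic quiver with $N$ vertices over an arbitrary field, as in \cite{KR,BK}. Their graded simple modules are the simple modules, with integral eigenvalues, of the affine Hecke algebras of type $\mathsf A$ at a primitive $N$th root of unity. When $N$ is the characteristic, one takes the degenerate affine Hecke algebras instead.

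We regard the character of a finite-dimensional module $M$ as the linear form
\[\ch M\in\U_\CC^*,\qquad f_{j_n}\cdots f_{j_1}\longmapsto\dim e(j_1,\dots,j_n)M.\]
Thus $\deg_i\ch M$ is the length of the longest run of letters $i$ in a weight of $M$. By \cite{KL}, characters take values in $\NN$ on monomials in divided powers, and the character of an induction product is the product of the characters. The number of simple modules of weight $\nu$ is the rank of $\U_\nu$. Part (a) below recovers the familiar labelling of simple modules by aperiodic multisegments, in the form that we need.

\begin{thm}\label{thm:width}
Let $\m$ be an aperiodic multisegment.
\begin{enumerate}
\item[(a)] There is a unique simple module $L_\m$ whose character has $\m$ as its only leading multisegment. Every simple module is of this form.
\item[(b)] The longest run of letters $i$ in a weight of $L_\m$ has length $w_i(\m)$.
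\item[(c)] The least number of homogeneous simple modules whose induction product has $L_\m$ as a composition factor is $w(\m)$.
\end{enumerate}
\end{thm}

\begin{proof}
A minor takes the values $0$ and $1$ on words and is constant on commutation classes. It vanishes on every class containing a word with a factor $(i,i)$ or $(i,i\pm1,i)$. By \cite[Thm.~3.4]{KR}, it is therefore the character of a direct sum of homogeneous simple modules. In particular, $\Pi_\m$ and $\Pi^i_\m$ are characters of modules.

By Lemma \ref{lem:tri}, each of these two characters takes the value $\delta_{\m\n}$ on $f[\n]$ when $E(\n)\le E(\m)$. By positivity, each of the two modules has a composition factor with the same property. Choosing such a factor of $\Pi_\m$ for every $\m$ gives pairwise distinct simple modules. By counting, these are all the simple modules. This proves (a), and it shows that $L_\m$ occurs in both $\Pi_\m$ and $\Pi^i_\m$.

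It follows that $\deg_i\ch L_\m\le\deg_i\Pi_\m^i\le w_i(\m)$. The opposite inequality is Proposition \ref{prop:deg}, which proves (b). Since $L_\m$ occurs in $\Pi_\m$, it occurs in a product of $w(\m)$ homogeneous simple modules. A product of fewer has no run of length $w(\m)$, so (c) follows from (b).
\end{proof}

\begin{cor}
Let $p\ge3$ be a prime and $N=p$. Let $D^\lambda$ be the simple module of a symmetric group in characteristic $p$ labelled by a $p$-regular partition $\lambda$. Put
\[\m_\lambda=\sum_{\lambda_r>0}\,[1-r,\ \lambda_r+1-r).\]
Then the longest run of residues $i$ in the formal character of $D^\lambda$ has length $w_i(\m_\lambda)$.
\end{cor}

\begin{proof}
By \cite{BK}, $D^\lambda$ is a simple quiver Hecke module whose weights are its residue sequences. The character of a Specht module $S^\mu$ counts standard tableaux by their residue sequences. It is therefore the Jacobi-Trudi determinant $\det(x_{1-r,\,\mu_s+1-s})_{r,s}$, where $x_{ab}=0$ for $a>b$. This determinant is $x^{\m_\mu}$ plus monomials of greater energy.

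Now $\ch D^\lambda-\ch S^\lambda$ is a combination of the $\ch S^\mu$ with $\mu$ strictly dominating $\lambda$ \cite{Ja}. For such $\mu$ we have $\sum\mu_r^2>\sum\lambda_r^2$. Finally, $\m_\lambda$ is aperiodic because $\lambda$ is $p$-regular. Hence $D^\lambda=L_{\m_\lambda}$.
\end{proof}

\begin{ex}
If $\lambda$ has $h\ge1$ rows, then $\m_\lambda$ is a ladder exactly when $\lambda_1-\lambda_h+h\le p$. This is the criterion of \cite{Kl} for $D^\lambda$ to be completely splittable. For $p=3$ and $\lambda=(3,1)$ we get $\m_\lambda=[0,3)+[2,3)$ and $w_2=2$. Accordingly, $(0,1,2,2)$ is a weight of $D^\lambda$.
\end{ex}

\section{A normal form and the faithfulness of the representation}\label{sec:proof}

It remains to prove Lemma \ref{lem:tri}, Proposition \ref{prop:deg} and Theorem \ref{thm:faith}. Sections \ref{sec:center} and \ref{sec:simple} are not used. There are three steps. (1) We show that the monomials $f[\m]$ are triangular with respect to the energy. (2) We pass from lines in the subgroup $G_1=\{g\in G\mid\det g=1\}$ to arbitrary lines in $G$, so that Lemma \ref{lem:line} applies. (3) We deduce a bound on the dimension of $\ntl^{(\ell)}$ at $v=1$, and Corollary \ref{cor:ideal} carries this bound over to $\A$.

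\subsection*{Step 1: Triangularity}

\begin{proof}[Proof of Lemma \ref{lem:tri}]
For $a<b$, let $r_{ab}(\n)$ be the number of segments in the lift of $\n$ that contain $[a,b)$. These numbers determine $\n$. We show by induction that $\langle f[\m],x^\m\rangle=1$, and that $\langle f[\m],x^\n\rangle\ne0$ implies $r(\n)\le r(\m)$ entrywise.

Use the notation of Definition \ref{def:normal}. Right multiplication by $\exp(sf_i)$ replaces $x_{ib}$ by $x_{ib}+sx_{i+1,b}$. So $\langle f[\m],x^\n\rangle=\sum\langle f[\m'],x^{\n'}\rangle$, where the sum is over all ways of obtaining $\n'$ by shortening $c$ segments $[i,b)$ of $\n$ to $[i+1,b)$. For each such $\n'$,
\[r_{ab}(\n)=r_{ab}(\n')\ \ (a\not\equiv i),\qquad r_{ib}(\n)\le r_{ib}(\n')+c,\qquad r_{ib}(\n)\le r_{i+1,b}(\n')\ \ (b>i+1).\]
For the pair $(\m,\m')$, the first inequality is an equality when $b\le i+1+d_{i+1}$, and the second is an equality for all larger $b$. Hence $r(\n')\le r(\m')$ implies $r(\n)\le r(\m)$. If $\n=\m$, then $r(\n')\ge r(\m')$, because $\m'$ arises by shortening the $c$ longest segments starting at $i$. So only $\n'=\m'$ contributes, and it arises in exactly one way. This completes the induction.

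A segment of length $d$ contributes $d(d+1)/2$ to $\sum_{a=1}^N\sum_br_{ab}$. The pairing vanishes unless $\m$ and $\n$ have the same total length. So a nonzero pairing forces $E(\n)<E(\m)$ or $\n=\m$, which is the first assertion.

The generating function of aperiodic multisegments by weight is
\[\prod_{d\ge1}(1-e^{d\delta})\prod_{\omega}(1-e^{\operatorname{wt}\omega})^{-1},\]
where $\delta=\sum_i\alpha_i$ and $\omega$ runs over nonempty segments up to translation by multiples of $N$. This is the character of $U(\mathfrak n)$, since real roots have multiplicity one and imaginary roots have multiplicity $N-1$. The statements about bases follow.
\end{proof}

We record a consequence of Lemma \ref{lem:tri}.
\begin{itemize}
\item[($\star$)] Suppose that some monomial of least energy in $F\in\PP^\circ$ is aperiodic. Then the leading multisegments of $\langle\,\cdot\,,F\rangle$ are exactly the aperiodic ones among the monomials of least energy in $F$.
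\end{itemize}

\subsection*{Step 2: Removing the condition on the determinant}

In this step we regard $g\in G$ as an $N\times N$ matrix $g=g_0+tX$, with $g_0$ constant and lower unitriangular, and $X$ arbitrary over $\CC[[t]]$. The entries of $g_0$ correspond to the segments that do not cross $0$. The entries of $X(0)$ correspond to the segments $[a,b)$ with $-N<a\le0<b\le N$, which we call \emph{short}. The lines in $G$ over $[0,1)$ are
\begin{equation}\label{eq:lines}
g+s\,t\,uy^{T},\qquad u,y\in\CC[[t]]^N.
\end{equation}
We may allow power series here, since a polynomial involves only finitely many coefficients.

Let $\PP^\circ_r$ be the space of $F\in\PP^\circ$ of degree at most $r$ along all these lines. The \emph{symbol} $\sym_r(F)$ of $F\in\PP^\circ_r$ is the coefficient of $s^r$. It is a polynomial function of $(g,u,y)$, homogeneous of degree $r$ in $y$. Symbols are multiplicative, and $\sym_r(F)=0$ exactly when $F\in\PP^\circ_{r-1}$.

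By Lemma \ref{lem:line} and repeated subtraction, $\PP^\circ_r$ is spanned by the $\Pi^0_\m$ with $w_0(\m)\le r$. The coefficient of $s$ in $\bigwedge^k(g+stuy^T)$ is $t\,u\wedge(\bigwedge^{k-1}g)\circ\iota_y$, where $\iota_y$ is contraction with $y$. Consequently all symbols are invariant under the substitutions
\begin{equation}\label{eq:inv}
X\mapsto X+u\tilde y^T+\tilde uy^T,\qquad\qquad(u,y)\mapsto(cu,c^{-1}y),
\end{equation}
where $\tilde u,\tilde y\in\CC[[t]]^N$ and $c\in\CC[[t]]^\times$. The symbols of the $\Delta_{\per_d}$ are, up to sign, the coefficients of the series
\[\theta=y^T\adj(g)\,u.\]

\begin{lemma}\label{lem:vanish}
Let $F\in\PP^\circ_r$ represent $\xi\in\U_\CC^*$, and suppose $\deg_0\xi<r$. Then $\sym_r(F)$ vanishes at every $(g,u,y)$ with $\theta=0$ and $u_1(0)y_N(0)\ne0$.
\end{lemma}

\begin{proof}
We have $\det(g+tu\tilde y^T)=\det(g)(1+t\tilde y^Tg^{-1}u)$ and $u(0)\ne0$. By \eqref{eq:inv}, we may therefore assume that $\det g=1$. Put $q^T=y^Tg^{-1}$, so that $q^Tu=0$ and $q_N(0)=y_N(0)$. After rescaling by constants, $u_1(0)=q_N(0)=1$. Define $h\in G$ by
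\[he_1=u,\qquad he_j=e_j-\frac{q_j}{q_N}\,e_N\quad(1<j<N),\qquad he_N=\frac1{q_N}\,e_N.\]
Then $q^Th=e_N^T$. Since $f_0=te_1e_N^T$, we get $hf_0h^{-1}=tuq^T$. Dividing $h$ by $(\det h)^{1/N}$, we may assume that $h\in G_1$. The line \eqref{eq:lines} is now $h\exp(sf_0)\,h^{-1}g$.

The $f_j$ generate $\mathfrak n$. So, modulo any given power of $t$, both $h$ and $h^{-1}g$ are products of elements $\exp(cf_j)$. By \eqref{eq:pair}, the degree of $F$ along this line is at most $\deg_0\xi$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $\omega$ be a short segment, let $0\ne\xi\in\U^*_\CC$, and let $\ell=\deg_0\xi$. Then for some $n\ge0$, the form $x_\omega^n\xi$ is represented by an element of $\PP^\circ_{\ell+n}$.
\end{lemma}

\begin{proof}
Suppose that $F\in\PP^\circ_r$ represents $x_\omega^{n_0}\xi$, where $r>\ell+n_0$. We show that for some $n$, the form $x_\omega^{n_0+n}\xi$ has a representative in $\PP^\circ_{r+n-1}$. The excess $r-\ell-n_0$ then drops by one, and the lemma follows by iteration, starting from $n_0=0$.

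Write $x_\omega=X_{\beta\alpha}(0)$. Let $Y$ be the affine space of triples $(g,u,y)$ such that $u_\beta=1$ and such that row $\beta$ and column $\alpha$ of $X$ are zero. Every triple with $u_\beta(0)y_\alpha(0)\ne0$ can be moved into $Y$ by \eqref{eq:inv}. Hence a symbol is determined by its restriction to $Y$.

For $j\ne\beta$ and $k\neq\alpha$, consider the series
\[X_{\beta\alpha},\qquad X_{\beta k},\qquad X_{j\alpha},\qquad X_{\beta\alpha}X_{jk}-X_{j\alpha}X_{\beta k}.\]
Their coefficients lie in $\PP_1^\circ$. On $Y$ their symbols are $y_\alpha$, $y_k$, $y_\alpha u_j$ and $y_\alpha X_{jk}$, respectively. The entries of $g_0$ lie in $\PP^\circ_0$. It follows that any polynomial on $Y$ that is homogeneous in $y$ becomes a symbol after multiplication by a large power of $y_\alpha(0)=\sym_1(x_\omega)$.

Replacing $y$ by $q=\adj(g)^Ty$ is a polynomial change of coordinates on $Y$, and $\theta=q_\beta+\sum_{j\ne\beta}q_ju_j$. So the coefficients of $\theta$ are part of a coordinate system on $Y$. Their zero set is an affine space. The function $u_1(0)y_N(0)$ is not identically zero on it, as one sees by taking $g=1$ and constant vectors with $y^Tu=0$.

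Since $\deg_0(x_\omega^{n_0}\xi)\le\ell+n_0<r$, Lemma \ref{lem:vanish} shows that $\sym_r(F)$ vanishes on this zero set. On $Y$, it therefore lies in the ideal generated by the $\sym_1(\Delta_{\per_d})$, with coefficients homogeneous of degree $r-1$ in $y$. For large $n$, we thus find finitely many $F_d\in\PP^\circ_{r+n-1}$ such that
\[x_\omega^nF-\sum_d\Delta_{\per_d}F_d\]
has zero symbol in degree $r+n$. This is the required representative.
\end{proof}

\subsection*{Step 3: The degree bound and linear independence}

\begin{proof}[Proof of Proposition \ref{prop:deg}]
Write $\xi$ as a combination of aperiodic monomials. By $(\star)$, its leading multisegments are those of least energy in this combination. This description is invariant under rotation, so we may take $i=0$. Put $\ell=\deg_0\xi$.

We first choose a short segment $\omega$ such that, for all $n$,
\begin{equation}\label{eq:omega}
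\m+n\omega\text{ is aperiodic}\qquad\text{and}\qquad w_0(\m+n\omega)\ge w_0(\m)+n.
\end{equation}
Take a longest chain in $\m$ whose members cross $0$. If its smallest member is a translate of a short segment, take that segment as $\omega$. Otherwise the chain is empty, or its smallest member contains $[jN,(j+1)N+1)$ for some $j$. Then both $[0,2)$ and $[-1,1)$ can be appended to a translate of the chain. Some segment of length two is missing from $\m$, and we take $\omega$ to be one of these two that is different from it. This gives \eqref{eq:omega}.

By Lemma \ref{lem:extend}, some $x_\omega^n\xi$ is represented by an element $F\in\PP^\circ_{\ell+n}$. By $(\star)$ and \eqref{eq:omega}, the multisegment $\m+n\omega$ is leading for $x_\omega^n\xi$.

Suppose that a monomial of least energy in $F$ has the form $x^{\n+\per_d}$. Lemmas \ref{lem:line} and \ref{lem:comb}(b) give $w_0(\n)\le\ell+n-1$. So $\Delta_{\per_d}\Pi^0_\n$ lies in $\PP^\circ_{\ell+n}$, and it represents zero. Subtracting a multiple of it replaces the given monomial by monomials of greater energy and the same total length. After finitely many such steps, all monomials of least energy in $F$ are aperiodic. By $(\star)$, one of them is $x^{\m+n\omega}$. Now Lemma \ref{lem:line} gives
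\[w_0(\m)+n\le w_0(\m+n\omega)\le\ell+n.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:faith}]
Fix a weight $\nu$. Let $M$ be the set of aperiodic multisegments of weight $\nu$ and width at most $\ell$. A nonzero linear form on $\CC\otimes_\A(\U/J)_\nu$, at $v=1$, has $\deg_i\le\ell$ for all $i$. By Proposition \ref{prop:deg}, it is nonzero on some $f[\m]$ with $\m\in M$. So this space has dimension at most $|M|$. By Corollary \ref{cor:ideal}, $(\U/J)_\nu$ is then a free $\A$-module of rank at most $|M|$.

For $\n\in M$, the standard decomposition of $\n$ into $\ell$ ladders defines a matrix coefficient of $\V^{\otimes\ell}$ over $\A$, which specializes to $\Pi_\n$ at $v=1$. Together these coefficients define a map
\[\Phi\colon(\U/J)_\nu\longrightarrow\A^M.\]
The entries of $\Phi(f[\m])$ lie in $\NN[v,v^{-1}]$. By Lemma \ref{lem:tri}, the entry indexed by $\n$ specializes to $\delta_{\m\n}$ when $E(\n)\ge E(\m)$. By positivity, the vectors $\Phi(f[\m])$ with $\m\in M$ therefore form a triangular matrix with powers of $v$ on the diagonal.

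Thus $\Phi$ is surjective. Its source is free of rank at most $|M|$, so $\Phi$ is an isomorphism and the $f[\m]$ with $\m\in M$ form a basis. The map $\Phi$ remains an isomorphism after any change of base ring, and the matrix coefficients defining it vanish on all other weight spaces. Hence an element of $\Bbbk\otimes_\A\ntl^{(\ell)}$ that acts by zero on $\Bbbk\otimes_\A\V^{\otimes\ell}$ is zero.
\end{proof}

\begin{thebibliography}{CMMM}
\small

\bibitem[BM]{BM} G.~Benkart and J.~Meinel, \emph{The center of the affine nilTemperley-Lieb algebra}, Math. Z. \textbf{284} (2016); arXiv:1505.02544.

\bibitem[BFZ]{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky, \emph{Parametrizations of canonical bases and totally positive matrices}, Adv. Math. \textbf{122} (1996).

\bibitem[BK]{BK} J.~Brundan and A.~Kleshchev, \emph{Blocks of cyclotomic Hecke algebras and Khovanov-Lauda algebras}, Invent. Math. \textbf{178} (2009).

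\bibitem[CMMM]{CMMM} M.-W.~Cheung, T.~Magee, T.~Mandel and G.~Muller, \emph{Valuative independence and cluster theta reciprocity}, arXiv:2505.09585.

\bibitem[DDX]{DDX} B.~Deng, J.~Du and J.~Xiao, \emph{Generic extensions and canonical bases for cyclic quivers}, Canad. J. Math. \textbf{59} (2007).

\bibitem[Fe]{Fe} J.~Fei, \emph{Combinatorics of $F$-polynomials}, Int. Math. Res. Not. (2023).

\bibitem[FM]{FM} E.~Feigin and I.~Makedonskyi, \emph{Semi-infinite Pl\"ucker relations and Weyl modules}, arXiv:1709.05674.

\bibitem[GKM]{GKM} M.~Goresky, R.~Kottwitz and R.~MacPherson, \emph{Homology of affine Springer fibers in the unramified case}, Duke Math. J. \textbf{121} (2004).

\bibitem[Gu]{Gu} M.~Gurevich, \emph{Decomposition rules for the ring of representations of non-Archimedean $GL_n$}, arXiv:1609.04542.

\bibitem[Ja]{Ja} G.~D.~James, \emph{The representation theory of the symmetric groups}, Lecture Notes in Math. 682, Springer, 1978.

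\bibitem[KL]{KL} M.~Khovanov and A.~Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory \textbf{13} (2009); \emph{II}, Trans. Amer. Math. Soc. \textbf{363} (2011).

\bibitem[Kl]{Kl} A.~Kleshchev, \emph{Completely splittable representations of symmetric groups}, J. Algebra \textbf{181} (1996).

\bibitem[KR]{KR} A.~Kleshchev and A.~Ram, \emph{Homogeneous representations of Khovanov-Lauda algebras}, J. Eur. Math. Soc. \textbf{12} (2010); arXiv:0809.0557.

\bibitem[KS]{KS} C.~Korff and C.~Stroppel, \emph{The $\widehat{\mathfrak{sl}}(n)_k$-WZNW fusion ring: a combinatorial construction and a realisation as quotient of quantum cohomology}, Adv. Math. \textbf{225} (2010).

\bibitem[LP]{LP} T.~Lam and P.~Pylyavskyy, \emph{Total positivity in loop groups, I: Whirls and curls}, Adv. Math. \textbf{230} (2012).

\bibitem[LS]{LS} A.~Linshaw and B.~Song, \emph{Standard monomials and invariant theory for arc spaces I: general linear group}, arXiv:2108.06864.

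\bibitem[Lu]{Lu} G.~Lusztig, \emph{Introduction to quantum groups}, Progress in Math. 110, Birkh\"auser, 1993.

\bibitem[Po]{Po} A.~Postnikov, \emph{Affine approach to quantum Schubert calculus}, Duke Math. J. \textbf{128} (2005).

\bibitem[Ri]{Ri} C.~M.~Ringel, \emph{The composition algebra of a cyclic quiver}, Proc. London Math. Soc. \textbf{66} (1993).

\bibitem[Ro]{Ro} R.~Rouquier, \emph{Quiver Hecke algebras and 2-Lie algebras}, Algebra Colloq. \textbf{19} (2012).

\bibitem[TW]{TW} P.~Tingley and B.~Webster, \emph{Mirkovi\'c-Vilonen polytopes and Khovanov-Lauda-Rouquier algebras}, Compos. Math. \textbf{152} (2016).

\bibitem[VV]{VV} M.~Varagnolo and E.~Vasserot, \emph{Canonical bases and KLR-algebras}, J. Reine Angew. Math. \textbf{659} (2011).

\end{thebibliography}

\end{document}
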